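\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{{\bf Z}}
\newcommand\R{{\bf R}}
\newcommand\C{{\bf C}}
\renewcommand\P{{\bf P}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\calE{{\mathcal E}}
\newcommand\calF{{\mathcal F}}
\newcommand\Kahler{K\"ahler\ }
\newcommand\CY{Calabi--Yau\ }

\begin{document}

\title[A criterion for unbounded Weil--Petersson curvature]{A criterion for unbounded curvature of moduli spaces for Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trenner and Wilson found \CY threefolds for which the Weil--Petersson scalar curvature is unbounded above near a large complex structure limit point. We determine exactly when this happens, for any number of moduli and with all quantum corrections included. Suppose that the point is mirror to a framing of the \Kahler cone of a threefold $V$, general in its moduli. Then the curvature is unbounded if and only if some class of the framing is numerically trivial on a prime divisor of $V$ which is not nef. The order of growth in the direction of such a class is its numerical dimension. In all other cases, the scalar curvature is uniformly asymptotic to the one defined by cup-product. We also give criteria which do not involve a mirror.\\
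\\
{\bf Keywords} Mirror symmetry, Weil--Petersson metric, scalar curvature, nef divisors, Gromov--Witten invariants\\
\\
{\bf Mathematics Subject Classification (2020)} Primary 14J32, Secondary 14D07, 14J33, 32G20
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to decide near which large complex structure limit points the Weil--Petersson curvature of a moduli space of \CY threefolds is unbounded, and to find its rate of growth. Let $V$ be a smooth projective threefold with trivial canonical bundle, $h^{1,0}=h^{2,0}=0$ and $h^{1,1}=r$. A \emph{framing} is a basis $T_1,\ldots,T_r$ of $H^2(V,\Z)$ modulo torsion which consists of nef classes. Under mirror symmetry it corresponds to a large complex structure limit point in the moduli space of the mirror, with local coordinates $q_j=e^{2\pi i t_j}$. We write $S$ for the Weil--Petersson scalar curvature near this point.

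For $r=1$, the curvature is negative near the limit point \cite{Wang}. Ooguri and Vafa conjectured that the scalar curvature is always non-positive near points at infinity \cite{OV}. Trenner and Wilson disproved this in \cite{TW}. They introduced the \emph{asymptotic mirror Weil--Petersson} (AMWP) metric, which is defined by cup-product alone, and studied it for $r=3$. They deduced that $S$ is unbounded above for the mirror of the resolved hypersurface of degree 24 in $\P(1,1,2,8,12)$ (\cite{TW}, Theorem 3.3), and for several other toric examples. Their curvature formula was extended to all $r$ in \cite{Trenner}. In the opposite direction, Lu had shown that the curvature is bounded when the Weil--Petersson metric is complete on the whole moduli space \cite{Lu}.

The closest later work is in the Physics literature. Marchesano, Melotti and Paoloni \cite{MMP} studied $S$ along rays $t+i\lambda D$, with $D$ nef and $r$ arbitrary. They traced the divergences to the kernel of cup-product with $D$, and to divisors whose volume stays constant along the ray. They found the growth $\lambda^{\nu(D)}$, where $\nu(D)$ is the numerical dimension, when the cubic form on that kernel is non-zero. They also observed that instanton terms can create a divergence which cup-product does not detect. Further paths and types of limit are treated in \cite{MMW, CMP}. To obtain a criterion from such calculations, one must control $S$ on a whole neighbourhood, where $\Im t_1$ may be exponentially large in $\Im t_2$ and the quantum corrections need not be small. One must also decide, for every $V$, when the relevant couplings vanish.

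Our main result, Theorem \ref{main}, says that for $V$ general in moduli, \emph{$S$ is unbounded above in every neighbourhood of the limit point if and only if some $T_i$ is numerically trivial on a prime divisor which is not nef.} Along a general ray in a direction $D$, the curvature grows like $\lambda^{\nu(D)}$ if $D$ is trivial on such a divisor, and it is bounded otherwise. If no $T_i$ is trivial on such a divisor, then $S$ is uniformly asymptotic to the AMWP scalar curvature. When the $T_i$ are semi-ample, the curvature is therefore unbounded precisely when one of them defines a birational morphism contracting a surface to a point, an elliptic fibration with a two-dimensional fibre, or a fibration over $\P^1$ with a reducible fibre. The proof does not however assume semi-ampleness. Mirror symmetry is a hypothesis of the theorem, and serves only to identify the Yukawa couplings.

In Section 1, we use the norm estimates of Hodge theory to show that, at any boundary point, boundedness of $S$ can be tested on rays. In Section 2, we turn this into an explicit criterion at a large complex structure limit point, in terms of the Yukawa couplings. Neither section uses mirror symmetry. In Section 3, we identify this criterion with the geometric condition above, recover the counterexamples of \cite{TW}, and give a class of limit points at which the conjecture of Ooguri and Vafa is true.

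\section{Norm estimates near the boundary of moduli}

We work on a punctured polydisc $(\Delta^*)^r$ with coordinates $q_j=e^{2\pi i t_j}$. We write $t=\sum t_jT_j$, where $T_1,\ldots,T_r$ is the standard basis of $\R^r$, and $y=\Im t$. The polydisc will be shrunk when convenient, so all the $y_j$ are large. For a non-empty set $I\subset\{1,\ldots,r\}$, put
$$T_I=\sum_{i\in I}T_i,\qquad Z_I=\{q\in\Delta^r : q_i=0 \text{ for all } i\in I\}.$$
An \emph{$I$-ray} is a path $t+i\lambda D$, $\lambda\ge0$, where $D=\sum_{i\in I}d_iT_i$ with all $d_i>0$. A statement holds for a \emph{general} ray if it holds for $t$ outside a proper analytic subset. We write $a\lesssim b$ if $a\le Cb$ for some constant $C$, and $a\asymp b$ if also $b\lesssim a$.

Set $s_j=y_j/y_{j+1}$ for $j<r$ and $s_r=y_r$. For $m\in\Z^r$, set $s^m=\prod s_j^{m_j}$. A \emph{sector} is a region given by $0\le\Re t_j\le1$ and $s_j\ge\epsilon$ for all $j$, where $\epsilon>0$. The sector with $\epsilon=1$, together with those obtained from it by permuting the coordinates, covers $(\Delta^*)^r$. We abbreviate $\{1,\ldots,j\}$ to $[j]$. After an integral translation, any $[j]$-ray lies in a sector. As $\lambda\to\infty$ along it, $s_j\asymp\lambda$ and $s_i\asymp1$ for $i\ne j$.

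\begin{lem}\label{decay}
Let $m\in\Z^r$, and let $\phi$ be a holomorphic function near the closed polydisc which vanishes on $Z_{[j]}$ whenever $m_j>0$. Then $|\phi|^2s^m$ is bounded on each sector. If $\phi(0)=0$, it tends to zero there as $q\to0$.
\end{lem}

\begin{proof}
If no $m_j$ is positive, then $s^m$ is bounded and both claims are clear. Otherwise let $j$ be the least index with $m_j>0$. The $s_i$ are bounded below and $s_j\cdots s_r=y_j$, so $s^m\lesssim y_j^k$ for some $k$. On the other hand, $|\phi|\lesssim\max_{i\le j}|q_i|\le e^{-\delta y_j}$ for some $\delta>0$.
\end{proof}

Consider a real polarized variation of Hodge structure on $(\Delta^*)^r$ with unipotent monodromy. Let $N_1,\ldots,N_r$ be the monodromy logarithms, acting on a reference fibre $H$, and write $tN=\sum t_jN_j$. Let $W^j$ be the weight filtration of $N_1+\cdots+N_j$, centred at zero. We use the following results; see Section 2 of \cite{CaK}, Theorem 5.21 of \cite{CKS}, and \cite{Kash}, in particular Theorems 3.4.1 and 3.4.2.
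\begin{itemize}
\item[(a)] The Hodge filtration has the form $\calF=e^{tN}\gamma(q)\calF_\infty$, where $\gamma:\Delta^r\to SL(H_\C)$ is holomorphic and commutes with $N_j$ when $q_j=0$.
\item[(b)] There is a basis $(u_a)$ of $H_\C$ which splits all the filtrations $\calF_\infty,W^1,\ldots,W^r$. We define $l(a)\in\Z^r$ so that $W^j_k$ is spanned by the $u_a$ with $l_j(a)\le k$.
\item[(c)] On each sector, the Hodge norm satisfies $|e^{tN}u_a|^2\asymp s^{l(a)}$.
\end{itemize}
The sections $v_a=e^{tN}\gamma(q)u_a$ give frames for the canonical extensions of the bundles $\calF^p$ and $\calE^p=\calF^p/\calF^{p+1}$. We need the following standard consequence of (a)--(c).

\begin{lem}\label{frame}
On each sector, $|\sum\xi_av_a|^2\asymp\sum|\xi_a|^2s^{l(a)}$, uniformly in the complex numbers $\xi_a$. The same estimate holds for the induced frame of each $\calE^p$.
\end{lem}

\begin{proof}
Write $v_a=\sum_b\gamma_{ba}(q)e^{tN}u_b$. On $Z_{[j]}$, the map $\gamma$ preserves $W^j$, so $\gamma_{ba}$ vanishes there if $l_j(b)>l_j(a)$. By (c) and Lemma \ref{decay}, we have $|v_a|^2\lesssim s^{l(a)}$. Thus the Gram matrix of the vectors $s^{-l(a)/2}v_a$ is bounded. Its determinant is a positive constant, because $\sum_al(a)=0$, $\det\gamma=1$, and a flat volume element has constant Hodge norm. Its eigenvalues therefore lie between two positive constants. This is the first estimate, and it passes to subquotients spanned by parts of the frame.
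\end{proof}

Suppose now that the variation comes from a family of polarized \CY threefolds with bijective Kodaira--Spencer map. The tangent bundle is then ${\rm Hom}(\calE^3,\calE^2)$, and its Hodge metric is the Weil--Petersson metric $g$. Let $\Omega$ be a local holomorphic 3-form, $P$ its squared Hodge norm, and $Y$ its Yukawa coupling. Strominger's formula \cite{Strom, Wang} is
$$R_{i\bar jk\bar l}=g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}-P^{-2}\sum_{a,b}g^{a\bar b}Y_{ika}\overline{Y_{jlb}}.$$
As in \cite{TW}, we take $S$ to be the trace of the Ricci form, so that
\begin{equation}\label{strom}
S+r(r+1)=P^{-2}|Y|_g^2.
\end{equation}
Hence $S$ is always bounded below, and it is bounded above exactly when the whole curvature tensor is bounded.

Any boundary point of a normal crossing compactification of moduli can be brought into this form, by deleting further coordinate hyperplanes and passing to a finite cover.

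\begin{thm}\label{rays}
The scalar curvature $S$ is bounded near the origin if and only if, for every $I$, it is bounded on each $I$-ray which starts sufficiently near the origin. The latter bound is allowed to depend on the ray.
\end{thm}

\begin{proof}
Assume that $S$ is bounded on each such ray. The Kodaira--Spencer isomorphism turns $Y$ into a holomorphic section $c$ of ${\rm Sym}^3(\calE^2)^*\otimes\calE^3$ over $(\Delta^*)^r$, and \eqref{strom} says that $S+r(r+1)=|c|^2$. The Gauss--Manin connection has logarithmic poles, so $c$ is a meromorphic section of the canonical extension. Let $c_\alpha$ be its coefficients in the frame induced by the $v_a$. By Lemma \ref{frame}, there are $m(\alpha)\in\Z^r$ such that
$$|c|^2\asymp\sum_\alpha|c_\alpha(q)|^2s^{m(\alpha)}$$
on each sector.

A pole of some $c_\alpha$ along $q_1=0$ would make $|c|^2$ grow exponentially on a general $\{1\}$-ray. The same applies to the other coordinates, so $c$ is holomorphic on $\Delta^r$. Along a $[j]$-ray, $c_\alpha$ then tends to $c_\alpha(0,\ldots,0,q_{j+1},\ldots,q_r)$, whilst $s^{m(\alpha)}\asymp\lambda^{m_j(\alpha)}$. Thus $c_\alpha$ vanishes on $Z_{[j]}$ whenever $m_j(\alpha)>0$. By Lemma \ref{decay}, $|c|$ is bounded on the sector. This holds for every ordering of the coordinates, so $S$ is bounded near the origin. The converse is clear.
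\end{proof}

\section{Weil--Petersson and AMWP curvature at large complex structure}

We recall the local description of a large complex structure limit point from \cite{CK} and Sections 1 and 2 of \cite{TW}. There is a real symmetric trilinear form on $\R^r$, which we write as a product, with cubic $f(y)=y^3$. In canonical coordinates, the prepotential is
$$F(t)=f(t)/6+h(q),$$
with $h$ holomorphic at $q=0$. We have included the constant term in $h$, and omitted a real quadratic polynomial which does not affect the metric. Subscripts on $F$ and $h$ will denote derivatives in the $t_j$. The Yukawa coupling is $Y_{ijk}=F_{ijk}$. It is holomorphic in $q$, and $Y(0)$ is the given trilinear form. The metric $g$ has \Kahler potential $-\log P$, where
\begin{equation}\label{pot}
P=P_0+J,\qquad P_0=\tfrac43f(y),\qquad J=4\Big(\Im h-\sum_jy_j\Re h_j\Big).
\end{equation}
Whenever all $y_j>0$, we have $f(y)>0$, and the bilinear form $(u,v)\mapsto y\cdot u\cdot v$ has signature $(1,r-1)$. This expresses the polarization of the limit mixed Hodge structure; on a mirror, it is the Hodge index theorem. The AMWP metric $g_0$ is obtained by taking $h=0$, and we denote its scalar curvature by $S_0$. Formula \eqref{strom} holds for it too \cite{Trenner}.

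The trilinear form defines a graded algebra $H=H^0\oplus H^2\oplus H^4\oplus H^6$, with $H^0=H^6=\R$, $H^2=\R^r$ and $H^4=(H^2)^*$. For a non-zero $D\in H^2$, let $\nu(D)\in\{1,2,3\}$ be the largest $\nu$ with $D^\nu\ne0$. We define
$$K(D)=\{u\in H^2: D\cdot u=0\},\qquad M(D)=\{u\in H^2: D^{\nu(D)}\cdot u=0\}.$$
Thus $K(D)\subset M(D)$. They are equal if $\nu(D)=1$, and $M(D)=H^2$ if $\nu(D)=3$.

Fix $I$, put $D=T_I$, and write $\nu,K,M$ for the corresponding objects. Let $W$ be the weight filtration of multiplication by $D$ on $H$. It is given by $W_l=\sum_{k\ge0}D^k\ker D^{l+2k+1}$, where the kernel is taken to be zero for a non-positive exponent. So $W$ is graded, and $1\in H^0$ has weight $\nu$. On $H^2$, we have $W_{-2}=0$ and $W_2=H^2$, and the remaining terms are as follows.
\begin{equation}\label{table}
\begin{array}{c|ccc}
 & W_{-1} & W_0 & W_1\\ \hline
\nu=3 & 0 & K & H^2\\
\nu=2 & 0 & K+\R D & M\\
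\nu=1 & \R D & K & H^2
\end{array}
\end{equation}
Let $Y_I$ be the restriction of $Y$ to $Z_I$. It is a trilinear form on $H^2$ with values in the holomorphic functions on $Z_I$. We set
$$e_I=\max\{\nu-l-l'-l'' : Y_I(W_l,W_{l'},W_{l''})\not\equiv0\}.$$

\begin{lem}\label{exponent}
If $Y_I(K,K,M)\equiv0$, then $e_I=0$. If $Y_I(K,K,K)\not\equiv0$, then $e_I=\nu$. In the remaining case, $\nu\ge2$ and $e_I=\nu-1$.
\end{lem}

\begin{proof}
The derivative of $h$ in the direction $D$ vanishes on $Z_I$, as do all its further derivatives in the $t_j$. Therefore $Y_I(D,u,v)=D\cdot u\cdot v$.

Suppose that $\nu=3$. If $K=0$, then $e_I=0$, since $D^3\ne0$. If $0\ne u\in K$, choose $y$ with positive coordinates so close to $D$ that $y\cdot D^2>0$. As $y\cdot D\cdot u=0$, the signature condition gives $y\cdot u^2<0$. Evaluating at $q=0$, we see that $Y_I(K,K,M)\not\equiv0$. By \eqref{table}, $e_I$ is then 3 if $Y_I(K,K,K)\not\equiv0$, and 2 otherwise.

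Suppose that $\nu=2$. Since $D\cdot W_0\cdot W_1=0$, the form $Y_I$ vanishes on $(W_0,W_0,W_0)$ if and only if it vanishes on $(K,K,K)$. Likewise, it vanishes on $(W_0,W_0,W_1)$ if and only if it vanishes on $(K,K,M)$. Finally $e_I\ge0$, because $D^2\ne0$.

Suppose that $\nu=1$. The product $D\cdot u\cdot v$ vanishes if $u$ or $v$ lies in $K$, but it is not identically zero. So the triples involving $W_{-1}$ contribute the value 0 to the maximum. Among the other triples, only $(W_0,W_0,W_0)$ can contribute a positive value, namely 1.
\end{proof}

We now apply Section 1 to the AMWP metric. The filtration $\calF^p=e^t(H^0\oplus\cdots\oplus H^{6-2p})_\C$ is a real variation of Hodge structure, for which $N_j$ is multiplication by $T_j$ and $\gamma=1$. By the signature condition, it is polarized, up to sign, by the pairing $\sum_k(-1)^ku_{2k}v_{6-2k}$. The section $e^t$ of $\calF^3$ has squared norm $P_0$, so the Weil--Petersson metric is $g_0$. A tangent vector $u\in H^2_\C$ acts by sending $e^t$ to the class of $e^tu$ in $\calE^2$.

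Put $n=(\nu(T_{[1]}),\ldots,\nu(T_{[r]}))$. Lemma \ref{frame}, applied to $\calE^3$ and $\calE^2$, gives a basis $(u_a)$ of $H^2_\C$ which splits the filtrations \eqref{table} for all the $T_{[j]}$, and for which
\begin{equation}\label{g0}
f(y)\asymp s^n,\qquad \Big|\sum\xi_au_a\Big|^2_{g_0}\asymp\sum|\xi_a|^2s^{l(a)-n}
\end{equation}
on each sector. For a trilinear form $B$, write $\|B\|^2=P_0^{-2}|B|^2_{g_0}$. It follows that
\begin{equation}\label{norm}
\|B\|^2\asymp\sum_{a,b,c}|B(u_a,u_b,u_c)|^2\,s^{\,n-l(a)-l(b)-l(c)}.
\end{equation}

The next result says that the two metrics are always uniformly close. We shall see in Example \ref{F1} that their curvatures need not be.

\begin{prop}\label{metric}
As $q\to0$, with no restriction on the relative sizes of the $y_j$, we have $P=(1+o(1))P_0$ and $g=(1+o(1))g_0$. Consequently
\begin{equation}\label{SY}
S+r(r+1)=(1+o(1))\|Y(q)\|^2,\qquad S_0+r(r+1)=\|Y(0)\|^2.
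\end{equation}
\end{prop}

\begin{proof}
We may work on the sector with all $s_j\ge1$. The function $J$ is bounded, because $h_j=O(|q_j|)$, and $f\to\infty$ by \eqref{g0}. This proves the claim for $P$.

We next show that
\begin{equation}\label{dt}
|dt_i|^2_{g_0}\lesssim y_if(y).
\end{equation}
By \eqref{g0}, $|dt_i|^2_{g_0}/f\asymp\sum_a|dt_i(u_a)|^2s^{-l(a)}$. If $l_j(a)<0$, then by \eqref{table} we have $l_j(a)=-1$, and $u_a$ is a multiple of $T_{[j]}$. In that case $dt_i(u_a)=0$ unless $j\ge i$. So each non-zero term is $\lesssim s_i\cdots s_r=y_i$, as claimed.

Differentiating \eqref{pot} gives
$$\frac{\partial J}{\partial t_i}=2\Im h_i-2\sum_jy_jh_{ij}=O(y_i|q_i|),\qquad
\frac{\partial^2J}{\partial t_i\partial\bar t_k}=2\Im h_{ik}=O(|q_iq_k|^{1/2}).$$
Here we have used that $h_{ii}=O(|q_i|)$, and that $h_{ij}=O(|q_iq_j|)$ for $i\ne j$. By \eqref{dt}, both $\partial J/P_0$ and $\partial\bar\partial J/P_0$ tend to zero in the $g_0$-norm. Homogeneity of $f$ gives $|\partial P_0/P_0|^2_{g_0}=3$, and so $\partial\bar\partial P_0/P_0$ is also bounded in this norm. The claim for $g$ now follows from
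$$g=P^{-2}\,\partial P\otimes\bar\partial P-P^{-1}\partial\bar\partial P,$$
and \eqref{SY} follows from \eqref{strom}.
\end{proof}

\begin{thm}\label{intrinsic}
At any large complex structure limit point, the following hold.
\begin{itemize}
\item[(i)] On each $I$-ray near the limit point, $S+r(r+1)\lesssim\lambda^{e_I}$ as $\lambda\to\infty$. On a general such ray, $S+r(r+1)\asymp\lambda^{e_I}$.
\item[(ii)] If every $e_I$ is zero, then $S$ and $S_0$ are bounded near the limit point, and $S-S_0\to0$ as $q\to0$.
\item[(iii)] In all cases, $S\lesssim(\max y_j/\min y_j)^3$ near the limit point.
\end{itemize}
In particular, $S$ is unbounded above in every neighbourhood of the limit point if and only if $Y_I(K(T_I),K(T_I),M(T_I))\not\equiv0$ for some $I$.
\end{thm}

\begin{proof}
Apply \eqref{norm} to $Y$, and write $Y^{abc}(q)=Y(u_a,u_b,u_c)$. The basis splits $W^j$, so $e_{[j]}$ is the largest exponent of $s_j$ among the terms for which $Y^{abc}$ is not identically zero on $Z_{[j]}$.

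For (i), reorder the coordinates so that $I=[j]$. Along the ray, each $Y^{abc}$ converges exponentially fast to its value at a point of $Z_I$. The terms which vanish on $Z_I$ therefore tend to zero, and the others are $O(\lambda^{e_I})$. For general $t$, a coefficient with exponent $e_I$ has a non-zero limit. Now use \eqref{SY}.

For (ii), suppose that a term has a positive exponent of $s_j$. Then $Y^{abc}$ vanishes on $Z_{[j]}$, and in particular $Y^{abc}(0)=0$. So Lemma \ref{decay} applies to every term of \eqref{norm}, both for $B=Y(0)$ and for $B=Y(q)-Y(0)$. It shows that $\|Y(0)\|$ is bounded and that $\|Y(q)-Y(0)\|\to0$. This holds for every ordering of the coordinates, and (ii) follows from \eqref{SY}.

For (iii), Lemma \ref{decay} gives in the same way $\|Y\|^2\lesssim\prod_js_j^{e_{[j]}}$. By Lemma \ref{exponent}, $e_{[j]}\le3$ for all $j$. Also $e_{[r]}=0$, since $K(T_{[r]})=0$ by the signature condition. Thus $\|Y\|^2\lesssim(y_1/y_r)^3$ when $y_1\ge\cdots\ge y_r$.

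The last assertion follows from (i), (ii) and Lemma \ref{exponent}.
\end{proof}

Part (i) makes precise the calculations along rays in \cite{MMP, MMW}. Taking $h=0$, the theorem also decides when the AMWP curvature is bounded on the cone spanned by the $T_j$.

\section{Nef classes and contracted surfaces on the mirror}

Let $V$ be a \CY threefold with a framing $T_1,\ldots,T_r$, generating a closed cone $\sigma$. We say that a large complex structure limit point is \emph{mirror to} $(V,\sigma)$ if its Yukawa coupling is the $A$-model correlation function
\begin{equation}\label{Amodel}
Y(u,v,w)=u\cdot v\cdot w+\sum_{\beta\ne0}N_\beta\,(u\cdot\beta)(v\cdot\beta)(w\cdot\beta)\,q^\beta,\qquad q^\beta=\prod_jq_j^{T_j\cdot\beta}.
\end{equation}
Here the first term is cup-product, $\beta$ runs over the numerical classes of effective curves, and $N_\beta$ is the genus zero Gromov--Witten invariant. This is the classical statement of mirror symmetry. It is known, for instance, for nef anticanonical hypersurfaces in smooth projective toric fourfolds, when restriction is an isomorphism on $H^2$ \cite{Giv, CK}. All that we use is the convergence of \eqref{Amodel} near $q=0$. The restriction $Y_I$ is obtained by keeping only those $\beta$ with $T_I\cdot\beta=0$.

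We call a class $D$ \emph{trivial on} a prime divisor $E$ if $D\cdot C=0$ for every curve $C\subset E$. This implies that $D\cdot E=0$ in $H^4$, that is, $E\in K(D)$. Our first aim is to prove that $Y_I(K,K,M)$ vanishes when $T_I$ is trivial only on nef prime divisors. For semi-ample $D$, the kernel $K(D)$ can be studied by the methods of \cite{dCM}; for its relation to prime divisors when $D$ is only nef, see \cite{Hu}. We need information about curves as well as divisors, and in all numerical dimensions, so we argue directly.

In the next two lemmas, $X$ is any smooth projective threefold with $h^{2,0}=0$, and $D$ is a non-zero integral nef class. We define $\nu(D)$, $K(D)$ and $M(D)$ as before, using the cohomology ring of $X$.

\begin{lem}\label{big}
If $A$ is an ample divisor and $u\in M(D)$ is rational, then $A+u+\lambda D$ is big for all large $\lambda$.
\end{lem}

\begin{proof}
Put $L_\lambda=A+u+\lambda D$ and $\nu=\nu(D)$. The polynomial $L_\lambda^3$ has degree $\nu$ and leading coefficient $\binom3\nu D^\nu\cdot A^{3-\nu}>0$. Hence $L_\lambda^3\to\infty$.

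Fix a smooth very ample surface $\Theta\subset X$. We have $L_\lambda\cdot\Theta^2\to\infty$. Also $L_\lambda^2\cdot\Theta\to\infty$: its leading term is $\lambda^2D^2\cdot\Theta$ if $\nu\ge2$, and $2\lambda D\cdot A\cdot\Theta$ if $\nu=1$. So $L_{\lambda_0}|_\Theta$ is big for some integer $\lambda_0$. By Kodaira's lemma, some positive multiple $L$ of $L_{\lambda_0}$ is a line bundle with $L|_\Theta=A'+B$, where $A'$ and $A'-K_\Theta$ are ample and $B$ is effective. It is enough to show that $L+nD$ is big for large $n$.

We claim that there is a constant $C$ such that
\begin{equation}\label{h1}
h^1(\Theta,mL+Q)\le Cm^2
\end{equation}
for all $m\ge1$ and all nef line bundles $Q$ on $\Theta$. By Kodaira vanishing, $h^1(\Theta,mA'+Q)=0$. Now add the $O(m)$ irreducible components of $mB$, counted with multiplicity, one at a time. At each step, $h^1$ increases by at most $h^1(\Gamma,mA'+Q+B')$, where $\Gamma$ is a component of $B$ and $0\le B'\le mB$. This line bundle has degree at least $-C_1m$ on $\Gamma$, with $C_1$ independent of $Q$. By duality on $\Gamma$, its $h^1$ is $O(m)$, uniformly in $Q$. This proves \eqref{h1}.

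Choose an integer $k>0$ with $L+k\Theta$ ample. The restriction sequences for $\Theta$ give
$$h^2(X,m(L+nD))\le h^2(X,m(L+nD+k\Theta))+\sum_{j=1}^{km}h^1(\Theta,mL+mnD+j\Theta).$$
For fixed $n\ge0$ and large $m$, the first term on the right is zero, and the sum is at most $Ckm^3$. By Riemann--Roch,
$$h^0(X,m(L+nD))\ge\big(\tfrac16(L+nD)^3-Ck\big)m^3+O(m^2).$$
The constant $Ck$ is independent of $n$, and $(L+nD)^3\to\infty$. The result follows.
\end{proof}

\begin{lem}\label{square}
Let $u\in K(D)$, and suppose that $u^2\cdot E\le0$ for every prime divisor $E$ on which $D$ is trivial. Then $u^2\cdot v=0$ for all $v\in M(D)$.
\end{lem}

\begin{proof}
Let $E$ be a prime divisor on which $D$ is not trivial. On a resolution of $E$, the class $D$ is nef, numerically non-zero, and orthogonal to $u$. The Hodge index theorem gives $u^2\cdot E\le0$. Hence $u^2$ is non-positive on all effective divisors, and so on all big classes. Since $u^2\cdot D=0$, Lemma \ref{big} gives $u^2\cdot(A+v)\le0$ for every rational $v\in M(D)$. As $M(D)$ is a rational linear subspace, $u^2$ must vanish on it.
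\end{proof}

\begin{prop}\label{vanish}
Let $D$ be a non-zero integral nef class on $V$, such that every prime divisor on which $D$ is trivial is nef. Let $u\in K(D)$. Then $u^2\cdot v=0$ for all $v\in M(D)$, and $u\cdot C=0$ for every irreducible curve $C$ with $D\cdot C=0$.
\end{prop}

\begin{proof}
Suppose that $D$ is trivial on a prime divisor $E$, and let $A$ be ample. The nef classes $D$ and $E$ satisfy $A\cdot D\cdot E=0$, so they are proportional by the Hodge index theorem. Thus $u\cdot E=0$ in $H^4$, and the first claim follows from Lemma \ref{square}. Moreover $u\cdot A\cdot E=u^2\cdot E=0$, so the Hodge index theorem on a resolution of $E$ shows that $u$ is trivial on $E$.

Suppose now that $D\cdot C=0$ and $u\cdot C\ne0$. No divisor $E$ as above can contain $C$. Since $E$ is proportional to $D$, it is then disjoint from $C$.

Blow up points over $C$ until its strict transform is smooth, and then blow up that strict transform. Call the resulting threefold $X$, and use the same letters for classes pulled back to it. Let $G_0$ be the last exceptional divisor, and let $G_1,\ldots,G_k$ be the other exceptional prime divisors, each of which maps to a point of $V$. The class $D$ is trivial on all of $G_0,\ldots,G_k$, so they lie in $K(D)\subset H^2(X,\R)$.

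Let $\Theta$ be ample on $X$. The classes $G_1,\ldots,G_k$ are linearly independent and satisfy $\Theta\cdot A\cdot G_i=0$, whilst $\Theta\cdot A^2>0$. By the Hodge index theorem, the matrix $(\Theta\cdot G_i\cdot G_j)_{i,j\ge1}$ is negative definite. We may therefore choose $G=G_0+\sum_{i\ge1}a_iG_i$ with $\Theta\cdot G\cdot G_i=0$ for all $i\ge1$. Put $w=u+\tau G\in K(D)$, with $\tau$ real. We have $u^2\cdot G_0=0$ and $u\cdot G_0^2=-u\cdot C$, and $u\cdot G_i=0$ in $H^4$ for $i\ge1$. Hence
$$w^2\cdot G_0=-2\tau\,(u\cdot C)+\tau^2\,G^2\cdot G_0.$$
Choose $\tau$ so that this is negative.

For $i\ge1$, we have $w\cdot\Theta\cdot G_i=0$, and so $w^2\cdot G_i\le0$ by the Hodge index theorem. Any other prime divisor of $X$ on which $D$ is trivial is the pullback of a divisor $E$ as above. It is proportional to $D$, so $w^2$ vanishes on it. Thus Lemma \ref{square} applies to $w$ on $X$. Taking $v=G_0$ gives $w^2\cdot G_0=0$, which is a contradiction.
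\end{proof}

For the converse, we use the classification of primitive birational contractions of $V$ from \cite{Wilson}. A contraction of Type I contracts finitely many smooth rational curves, and one of Type II contracts a prime divisor to a point. One of Type III contracts a conic bundle onto a smooth curve, whose genus we denote by $p$. In this last case, let $2\eta$ be the numerical class of a fibre. Wilson proved in \cite{WilsonGW} that
\begin{equation}\label{typeIII}
N_{2\eta}-\tfrac18N_\eta=2p-2,
\end{equation}
where $N_\eta=0$ if $\eta$ is not integral. The left-hand side is the number called $n_2$ there.

We call $V$ \emph{general} if it has no primitive contraction of Type III with $p=1$. When $p>0$, the conic bundle disappears under a general deformation \cite{Wilson, WilsonGW}, so a very general deformation of any $V$ is general in this sense. The $T_j$ remain nef on such a deformation, and \eqref{Amodel} is unchanged. We therefore lose no limit points by assuming that $V$ is general.

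\begin{prop}\label{nonvanish}
Suppose that $V$ is general, and that $T_I$ is trivial on a prime divisor $E$ which is not nef. Then $Y_I(E,E,E)\not\equiv0$.
\end{prop}

\begin{proof}
For small $\epsilon>0$, the pair $(V,\epsilon E)$ is klt. The cone and contraction theorems (\cite{KM}, Theorem 3.7) give a contractible extremal ray $R$ with $E\cdot R<0$. All curves with class in $R$ lie in $E$. So the contraction is birational, and $T_I\cdot R=0$. Distinct classes $\beta$ give distinct monomials in \eqref{Amodel}. It is therefore enough to show that either $E^3\ne0$, or $N_\beta\ne0$ for some $\beta\in R$.

For Type I, let $\beta$ be the class of a contracted curve of least degree. A genus zero stable map of class $\beta$, with no marked points, is an isomorphism onto one of the finitely many contracted curves. The moduli space is thus non-empty and has the expected dimension zero, so $N_\beta>0$. For Type II, the exceptional divisor is $E$, and $-E|_E$ is ample. Hence $E^3=(E|_E)^2>0$. For Type III, we have $p\ne1$, so one of $N_\eta$ and $N_{2\eta}$ is non-zero by \eqref{typeIII}.
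\end{proof}

We can now prove the criterion described in the Introduction.

\begin{thm}\label{main}
Let $V$ be a general \CY threefold with a framing $T_1,\ldots,T_r$, generating the cone $\sigma$, and consider a large complex structure limit point mirror to $(V,\sigma)$. The Weil--Petersson scalar curvature $S$ is unbounded above in every neighbourhood of this point if and only if some $T_i$ is trivial on a prime divisor of $V$ which is not nef. More precisely:
\begin{itemize}
\item[(i)] Let $0\ne D\in\sigma$. If $D$ is trivial on a prime divisor which is not nef, then $S\asymp\lambda^{\nu(D)}$ as $\lambda\to\infty$ along a general ray $t+i\lambda D$ near the limit point. Otherwise $S$ is bounded on each ray in the direction $D$ near the limit point.
\item[(ii)] If no $T_i$ is trivial on such a divisor, then the whole curvature tensor is bounded near the limit point, and $S-S_0\to0$ as $q\to0$.
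\end{itemize}
\end{thm}

\begin{proof}
Fix $I$, and put $K=K(T_I)$ and $M=M(T_I)$. Suppose that $T_I$ is trivial on a prime divisor $E$ which is not nef. Then $E\in K$, and Proposition \ref{nonvanish} and Lemma \ref{exponent} give $e_I=\nu(T_I)$.

Suppose that there is no such divisor, and let $u\in K$ and $v\in M$. If $\beta$ is the class of an effective curve with $T_I\cdot\beta=0$, then $T_I$ has degree zero on each component. So $u\cdot\beta=0$ by Proposition \ref{vanish}, which also gives $u^2\cdot v=0$. Hence $Y_I(u,u,v)\equiv0$ by \eqref{Amodel}. Polarizing in $u$, we get $Y_I(K,K,M)\equiv0$, and so $e_I=0$.

The $T_i$ are nef, so a class $D=\sum_{i\in I}d_iT_i$ with all $d_i>0$ has $\nu(D)=\nu(T_I)$. For the same reason, $D$ is trivial on a prime divisor if and only if each $T_i$ with $i\in I$ is. All the assertions now follow from Theorem \ref{intrinsic}.
\end{proof}

\begin{rem}
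Suppose only that $f$ is the cup-product form of $V$. This is the asymptotic form of mirror symmetry used in \cite{TW}. If a big class in $\sigma$ is trivial on a surface $E$, then $\nu(T_I)=3$ and $K(T_I)\ne0$ for the corresponding $I$. The proof of Lemma \ref{exponent} gives $e_I\ge2$, and $e_I=3$ if $E^3\ne0$. So $S$ is unbounded, for any $r$ and any $h$, whether or not $V$ is general. This covers Theorem 3.3 and Example 3.8 of \cite{TW}. In the former, the big generator $J_1$ contracts a surface $E\cong{\bf F}_2$ with $E^3=8$. The growth is therefore cubic, which shows that the exponent in Theorem \ref{intrinsic}(iii) is sharp.
\end{rem}

In case (ii) of Theorem \ref{main}, the upper limit of $S$ at the limit point is the supremum of $S_0$ over the interior of $\sigma$, since $S_0$ is homogeneous of degree zero in $y$. This allows us to verify the conjecture of Ooguri and Vafa at some limit points with several moduli.

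\begin{cor}\label{negative}
Suppose that every effective divisor on $V$ is nef. Then, at any large complex structure limit point mirror to a framing of $V$,
$$\limsup_{q\to0}S\le-\tfrac13(r^2+4r-3)<0.$$
\end{cor}

\begin{proof}
The threefold $V$ has no divisorial contractions, so it is general. By Theorem \ref{main}(ii), it is enough to bound $S_0$ at a \Kahler class $y$ with $y^3=1$. We use the inner product $G=-{\rm Hess}\log f=4g_0$, for which $\|Y(0)\|^2=|6Y(0)|^2_G$. We have $G(y,y)=3$. The orthogonal complement of $y$ is $U=\{u:y^2\cdot u=0\}$, and there $G(u,u)=-6\,y\cdot u^2$. The components of $6Y(0)$ which involve $y$ contribute $\frac43+(r-1)$ to its squared norm. Hence
$$S_0=-r^2+\tfrac13+|B|_G^2,$$
where $B$ is the restriction of $6Y(0)$ to $U$.

Let $u\in U$ be a unit vector with $b=B(u,u,u)>0$. As $y^2\cdot u=0$, the class $u$ is not nef, so the half-line $y+\lambda u$, $\lambda>0$, leaves the nef cone. By hypothesis it does so at a nef class which is not big. Thus
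$$(y+\lambda u)^3=1-\tfrac12\lambda^2+\tfrac16b\lambda^3$$
has a positive root. Its minimum for $\lambda>0$ is $1-2/(3b^2)$, and so $b^2\le\frac23$. (This inequality is familiar from special real geometry \cite{Lind}.) By Banach's theorem \cite{Banach}, the supremum of a symmetric trilinear form on unit vectors is attained on the diagonal. Therefore $|B(u,v,\cdot)|_G^2\le\frac23$ for all unit vectors $u,v\in U$. Summing over an orthonormal basis gives $|B|_G^2\le\frac23(r-1)^2$, and the bound follows.
\end{proof}

The corollary applies, for instance, to a general hypersurface of bidegree $(3,3)$ in $\P^2\times\P^2$, where the bound is $-3$. We end with an example in which the AMWP curvature gives the wrong answer. The instanton effect behind it was noticed in \cite{MMP, MMW}.

\begin{example}\label{F1}
Let $V$ be a general \CY Weierstrass fibration over ${\bf F}_1$. It is a nef anticanonical hypersurface in a toric $\P^2$-bundle over ${\bf F}_1$, and has $r=3$. Its primitive birational contractions are of Type I and of Type III with $p=0$, so $V$ is general in our sense. Let $\ell$, $\phi$ and $\kappa$ be the pullbacks of the line class, the class of the ruling and the anticanonical class of ${\bf F}_1$. Let $J$ be the sum of $\kappa$ and the class of the section. For an integer $n>0$, take the framing
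$$T_1=\ell,\qquad T_2=\phi,\qquad T_3=J+n\ell.$$
Put $b=(y_1+ny_3)\ell+y_2\phi+\frac12y_3\kappa$, regarded as a class on ${\bf F}_1$. Then
$$f(y)=3y_3\,b^2+2y_3^3,$$
and $b^2\ge n^2y_3^2$ on $\sigma$. By rescaling $y_3$ and $b$ separately, and using the orthogonal group of the form $b^2$, we see that $S_0$ is a continuous function of $y_3^2/b^2$ near zero. Its value at zero is the scalar curvature for the cubic $y_1y_2y_3$, which is $-6$. For large $n$, therefore, $S_0<-5$ throughout the interior of $\sigma$.

However, $T_1$ has numerical dimension two, and it is trivial on the rational elliptic surface lying over the $(-1)$-curve of ${\bf F}_1$. This surface is not nef. By Theorem \ref{main}, $S\asymp\lambda^2$ along a general ray in the direction $T_1$. So the Weil--Petersson scalar curvature is unbounded above in every neighbourhood of the limit point, although the AMWP scalar curvature is bounded and negative there.
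\end{example}

\end{document}
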